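\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Dig}{\mathbf{Dig}}
\newcommand{\Pos}{\mathbf{Pos}_2}
\newcommand{\K}{\mathcal K}
\newcommand{\oK}{\vec{\mathcal K}}
\newcommand{\Er}{E_{\mathrm{row}}}
\newcommand{\Ec}{E_{\mathrm{col}}}
\newcommand{\Ef}{E_{\mathrm{full}}}
\newcommand{\Nr}{N_{\mathrm{row}}}
\newcommand{\Nc}{N_{\mathrm{col}}}
\newcounter{mydots}
\newcommand{\newdot}{\stepcounter{mydots}\medskip\noindent{\bf\themydots.}~}

\begin{document}

\title{Universal Categories in Hereditary Classes of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v set\v ril and Ossona de Mendez proved that three properties of a monotone class of finite graphs are equivalent: its orientations form an algebraic universal category, its orientations represent the simplicial category, and it is somewhere dense. We characterize each of the first two properties for all hereditary classes, where the three are distinct, by an explicit list of induced subgraphs. We also show that for arbitrary classes both properties are complete analytic, so that no characterization of this kind exists.
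\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A class of finite structures \emph{represents} a category if there is a full and faithful functor from that category to the class with its homomorphisms. The class is \emph{(algebraic) universal} if it represents the category $\Dig$ of all finite digraphs. For a class $\K$ of finite undirected graphs, let $\oK$ be the class of all orientations of members of $\K$.

Ne\v set\v ril and Ossona de Mendez \cite{NO} proved that if $\K$ is \emph{monotone} (closed under subgraphs), then $\oK$ is universal if and only if it represents the simplicial category $\Delta$, and if and only if $\K$ is somewhere dense. Eleftheriadis \cite{El} extended the characterization of universality to infinite relational structures, again for monotone classes. Monotonicity allows one to delete every edge that disturbs a construction, and it excludes all proper classes containing arbitrarily large cliques.

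Here we assume only that $\K$ is \emph{hereditary} (closed under induced subgraphs). Two kinds of layered graphs, defined in Section~\ref{sec:prel}, then decide the problem. A \emph{crossing} is a subdivided complete bipartite graph. A \emph{ring} is a cyclic sequence of matchings and half graphs, with at least one half graph. In both, some pairs of non-consecutive layers may in addition be completely joined. Our main results are the following two theorems.

\begin{theorem}\label{thm:main}
For a hereditary class $\K$ of finite graphs the following are equivalent:
\begin{enumerate}
\item $\oK$ is universal;
\item $\oK$ represents the category $\Pos$ of finite posets with no three-element chain;
\item $\K$ contains crossings.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:delta}
For a hereditary class $\K$ of finite graphs, $\oK$ represents $\Delta$ if and only if $\K$ contains crossings or contains rings.
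\end{theorem}

The theorem of \cite{NO} is the monotone case. Our proofs use neither stability theory nor Ramsey's theorem, so they also give a direct combinatorial argument of the kind asked for in \cite[Section~4]{NO}.

Two hypotheses remain: the freedom to orient, and heredity. The first can be removed, in any signature, at the price of a less explicit list. The local constructions in the next statement are finitely described functors, defined in Section~\ref{sec:ext}.

\begin{theorem}\label{thm:local}
A hereditary class of finite structures of a finite relational signature is universal if and only if it contains the range of a full and faithful local construction. It is decidable whether a local construction is full and faithful.
\end{theorem}

Heredity cannot be removed. Identify a class of finite graphs with a set of isomorphism types, hence with a point of the Cantor space. Being somewhere dense, containing crossings and containing rings are Borel conditions. So is every condition built from membership in the class by quantifying over finite objects.

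\begin{theorem}\label{thm:borel}
For arbitrary classes $\K$ of finite graphs, each of the properties ``$\K$ is universal'', ``$\oK$ is universal'' and ``$\oK$ represents $\Delta$'' is complete analytic. In particular, none is Borel.
\end{theorem}

Section~\ref{sec:prel} gives the definitions and the background. Theorems~\ref{thm:main} and~\ref{thm:delta} are proved in Section~\ref{sec:char}, and Theorems~\ref{thm:local} and~\ref{thm:borel} in Section~\ref{sec:ext}. Section~\ref{sec:comments} contains consequences and examples.

\section{Preliminaries}\label{sec:prel}

\emph{Graphs} are simple and undirected, and $\sim$ denotes adjacency, also in the underlying graph of an oriented graph. A \emph{digraph} is a set with an arbitrary binary relation. Structures are finite, and classes are closed under isomorphism. An \emph{embedding} of categories is a full and faithful functor. Morphisms of posets are the order preserving maps, and $\Delta$ is the category of the chains $[n]=\{0,\dots,n\}$, $n\ge0$. Posets and oriented graphs form full subcategories of $\Dig$. Conversely, $\Dig$ embeds in oriented graphs (see Lemma~\ref{lem:cross}), so our notion of universality is that of \cite{NO}. A class is \emph{somewhere dense} if, for some $p$, the $p$-subdivision of every complete graph is a subgraph of one of its members.

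The theory of universal categories is due largely to Hedrl\'\i n, Pultr and Trnkov\'a; see \cite{PT,HN}. Its main tool, the replacement of arcs by rigid gadgets, underlies our constructions. More recent work concerns slices of the category of graphs \cite{El2} and monoids represented in sparse classes \cite{KP}.

For necessary conditions, we take from \cite{NO} the idea of examining an embedding through the images of $[0]$ and $[1]$. There it yields a formula with the order property, to which a theorem of Adler and Adler \cite{AA} is applied. Eleftheriadis \cite{El} finds paths by splitting a primitive positive formula into components, and Lemma~\ref{lem:regular} adapts that idea to induced subgraphs. Our use of dominating vertices to extend partial homomorphisms is familiar from homomorphism-homogeneous structures \cite{CN}.

A \emph{bigraph} is a triple $B=(I,J,E)$ with $I\cap J=\emptyset$ and $E\subseteq I\times J$. Morphisms of bigraphs preserve $I$, $J$ and $E$. A \emph{crossing type} is a pair $\tau=(r,H)$, where $r\ge1$ and $H$ is a graph on $\{0,\dots,r+1\}$ in which consecutive integers are non-adjacent. The graph $X_\tau(B)$ is obtained in two steps. First, every edge $e=(i,j)$ is replaced by a path $i,e^1,\dots,e^r,j$. The \emph{layers} are
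\[
L_0=I,\qquad L_t=\{e^t:e\in E\}\quad(1\le t\le r),\qquad L_{r+1}=J.
\]
Second, $L_s$ is completely joined to $L_t$ for every edge $st$ of $H$. A hereditary class \emph{contains crossings} if, for some $\tau$, it contains $X_\tau(K_{n,n})$ for all $n$. It then contains $X_\tau(B)$ for all $B$. These graphs are special cases of the flipped star crossings of Dreier, M\"ahlmann and Toru\'nczyk \cite{DMT}.

A \emph{ring type} is a triple $\rho=(k,S,H)$, where $k\ge3$, $\emptyset\ne S\subseteq\mathbb Z_k$, and $H$ is a graph on $\mathbb Z_k$ in which $t$ and $t+1$ are never adjacent. The graph $R_\rho(n)$ has the layers $L_t=\{t\}\times[n]$, $t\in\mathbb Z_k$. Between consecutive layers,
\[
(t,i)\sim(t+1,j)\iff i=j,\ \text{ or }\ t\in S\text{ and }i\le j.
\]
The remaining edges join $L_s$ completely to $L_t$ for every edge $st$ of $H$. A hereditary class \emph{contains rings} if, for some $\rho$, it contains $R_\rho(n)$ for all $n$.

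Call a map $\varphi$ between graphs \emph{strong} if $\varphi(x)\sim\varphi(y)\iff x\sim y$.

\begin{lemma}\label{lem:twins}
Let $\K$ be hereditary, $G\in\K$ and $n\ge2$.
\begin{enumerate}
\item[(a)] If $\tau=(r,H)$, $r\ge2$, and $X_\tau(K_{n,n})$ has a strong map to $G$, then $X_\tau(K_{n,n})\in\K$.
\item[(b)] If $R_\rho(n)$ has a strong map to $G$, then $R_\rho(n-2)\in\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
A strong map can identify only vertices with equal neighbourhoods. Say that a vertex \emph{splits} a layer if it is adjacent to some but not all of its vertices.

(a) A vertex of $L_t$ splits exactly those of the layers $L_{t\pm1}$ that exist. As $r\ge2$, this determines $t$, and the neighbours in these layers then determine the vertex. So the map is injective.

(b) We show that the map is injective on the vertices $(t,i)$ with $0<i<n$. Such a vertex splits exactly $L_{t\pm1}$. Its neighbours in $L_{t+1}$ have index set $\{i\}$ or $\{i,\dots,n\}$, which determines $i$. So if another such vertex $(u,j)$ has the same neighbourhood, then $k=4$ and $u=t+2$. The neighbours of $(u,j)$ in $L_{t+1}$ have index set $\{j\}$ or $\{0,\dots,j\}$, whence $t,t+1\notin S$. By symmetry $u,u+1\notin S$, contradicting $S\neq\emptyset$.
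\end{proof}

\section{Characterization}\label{sec:char}

In Theorem~\ref{thm:main}, (1) clearly implies (2), and the other implications are Lemmas~\ref{lem:cross} and~\ref{lem:pos}. Theorem~\ref{thm:delta} follows from Lemmas~\ref{lem:ring}, \ref{lem:cross} and~\ref{lem:delta}. We begin with the constructions.

\begin{lemma}\label{lem:ring}
If a hereditary class $\K$ contains rings, then $\oK$ represents $\Delta$.
\end{lemma}
\begin{proof}
Number the layers of $R_\rho(n)$ from $0$ to $k-1$, and direct every edge towards the higher layer. Each vertex lies on a directed path $(0,i),\dots,(k-1,i)$, so homomorphisms $R_\rho(n)\to R_\rho(n')$ preserve layers. Write one as $(t,i)\mapsto(t,f_t(i))$. Then $f_t(i)\le f_{t+1}(i)$ for all $t\in\mathbb Z_k$, so all $f_t$ are equal to one map $f$. As $S\ne\emptyset$, this map is order preserving. Conversely, every order preserving map gives a homomorphism.
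\end{proof}

In a crossing, the complete joins cannot be deleted, and they may create unwanted homomorphisms. We shall use one of them to carry two rigid \emph{bipartite tournaments}, that is, orientations of complete bipartite graphs. These come from the usual counting argument for asymmetry \cite{ER}.

\begin{lemma}\label{lem:anchor}
For every $m$ there are disjoint bipartite tournaments $T^-,T^+$, with sides of size greater than $m+1$, such that for each $\varepsilon\in\{-,+\}$:
\begin{enumerate}
\item[(a)] if $x\ne y$ lie on the same side of $T^\varepsilon$, there are more than $m$ directed paths of length two from $x$ to $y$;
\item[(b)] if $|Z|\le m$, the only injective homomorphism from $T^\varepsilon-Z$ to $T^-$ or to $T^+$ is the inclusion in $T^\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Orient two disjoint copies of $K_{N,N}$ uniformly at random, and let $N\to\infty$. The number of paths in (a) is binomial with parameters $N$ and $1/4$, so (a) fails with exponentially small probability.

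Fix $\varepsilon$, $Z$ and an injective homomorphism $\varphi$ of the underlying graphs that moves exactly $q\ge1$ vertices. A moved vertex lies on at least $N-m$ edges, of which at most one is mapped onto itself. So at least $q(N-m-1)/2$ edges $e$ satisfy $\varphi(e)\ne e$. Each of the corresponding pairs $\{e,\varphi(e)\}$ meets at most two others, so we can select at least a third of them, pairwise disjoint. The selected pairs are oriented compatibly with $\varphi$ independently, each with probability $1/2$. Given $\varepsilon$, $Z$ and $q$, there are at most $(8N^2)^q$ maps $\varphi$. Hence (b) fails with probability at most
\[
2(2N+1)^m\sum_{q\ge1}\bigl(8N^2\,2^{-(N-m-1)/6}\bigr)^q=o(1).\qedhere
\]
\end{proof}

By (a), every vertex has more than $m$ in-neighbours and more than $m$ out-neighbours. Moreover, if $|Z|\le m$, then $T^\varepsilon-Z$ is strongly connected, and every homomorphism from it to an oriented graph is injective.

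\begin{lemma}\label{lem:cross}
If a hereditary class $\K$ contains crossings, then $\oK$ is universal.
\end{lemma}
\begin{proof}
Let $\mathbf B$ be the category of bigraphs without isolated vertices, with $I$ coloured by $\{1,2\}$ and $J$ by $\{3,4\}$, and with colour preserving morphisms. Given a digraph, create for each vertex $x$ three vertices $x_1,x_2,x_3$ of colours $1,2,3$, and join $x_3$ to $x_1$ and $x_2$. For each arc $(x,y)$ create a vertex of colour $4$ joined to $x_1$ and $y_2$. This embeds $\Dig$ in $\mathbf B$, so it suffices to represent $\mathbf B$. Let $\K$ contain the crossings of type $\tau=(r,H)$, and let $B=(I,J,E)$ be an object of $\mathbf B$.

\smallskip
\emph{Case 1: $H$ has no edge.} Put $(p_1,p_2,p_3,p_4)=(2,3,5,7)$. Attach to each vertex of colour $c$ a new cycle of length $2p_c$ through it, and apply $X_\tau$ to the resulting bigraph. Orient the subdivided cycles cyclically, and the subdivided edges of $B$ from $I$ to $J$. This is a faithful functor to $\oK$.

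The attached cycles are the only directed cycles. They are disjoint, and none of their four lengths divides another. So a homomorphism maps each of them isomorphically onto one of the same colour. A directed walk of length $r+1$ from a cycle attached in $I$ to a cycle attached in $J$ must be a subdivided edge. Hence subdivided edges are mapped onto subdivided edges. As $B$ has no isolated vertex, the homomorphism comes from a morphism of $\mathbf B$.

\smallskip
\emph{Case 2: $H$ has an edge $st$.} Take the $r$-subdivision of $B$, with its layers. Attach to each $i\in I$ a new path running through the layers $0,1,\dots,s$, and call its last vertex $i^-$. Attach to each $j\in J$ a new path running through the layers $r+1,r,\dots,s$, and call its last vertex $j^+$. (These paths may have length zero.) We call the result the \emph{body}. For $(i,j)\in E$ it contains a path $P_{ij}$ of length $\ell=2r+2$ from $i^-$ through the subdivided edge $(i,j)$ to $j^+$. Direct the body along these paths. Each body vertex lies on some $P_{ij}$, and its position there is its \emph{height}, an element of $[\ell]$. Its layer $\lambda(h)$ depends only on its height $h$, and $\lambda(0)=\lambda(\ell)=s$.

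We next define an oriented graph $Q$, independent of $B$. Take $T^-,T^+$ from Lemma~\ref{lem:anchor} with $m=\ell+1$. Assign one side of each to layer $s$ and the other to layer $t$. Choose distinct vertices $z_1,z_2\in T^-$ and $z_3,z_4\in T^+$ in layer $s$. Give $T^-$ height $0$ and $T^+$ height $\ell$. For $0<h<\ell$ add a vertex $q_h$ of height $h$ and layer $\lambda(h)$, and add the arcs
\[
z_1,z_2\to q_1\to q_2\to\dots\to q_{\ell-1}\to z_3,z_4.
\]
Finally, whenever two vertices have different heights and their layers are adjacent in $H$, add an arc from the higher to the lower one. The displayed arcs join consecutive layers, so $Q$ is an oriented graph. Any two of its vertices whose layers are adjacent in $H$ are adjacent.

\smallskip
\emph{Claim. If $Z\subseteq\{z_1,\dots,z_4\}$, every homomorphism $\varphi:T^\varepsilon-Z\to Q$ is the inclusion.}

We know that $\varphi$ is injective. Let $Z'$ consist of the two vertices $z_c$ of $T^\varepsilon$ and of the preimages of $q_1,\dots,q_{\ell-1}$, so that $|Z'|\le m$. As $T^\varepsilon-Z'$ is strongly connected and no arc goes from $T^-$ to $T^+$, it is mapped into one of these two tournaments. By Lemma~\ref{lem:anchor}(b), it is fixed pointwise. If $\varphi(x)=q_h$, then $q_h$, like $x$, has both an in-neighbour and an out-neighbour in $T^\varepsilon-Z'$. But $q_h$ has no in-neighbour in $T^--\{z_1,z_2\}$ and no out-neighbour in $T^+-\{z_3,z_4\}$. So $\varphi$ avoids all $q_h$, and the argument used for $T^\varepsilon-Z'$ applies to $T^\varepsilon-Z$. This proves the claim.

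\smallskip
Let $C$ be the set of vertices of $T^-$ and $T^+$ other than $z_1,\dots,z_4$. The vertex set of $F(B)$ is the disjoint union of the body and $C$. Define a map $\pi$ from this set to $Q$ as follows. It fixes $C$, sends $i^-$ or $j^+$ to $z_c$, where $c$ is the colour of $i$ or $j$, and sends the other body vertices of height $h$ to $q_h$. The arcs of $F(B)$ are those of the body, together with all $x\to y$ such that the layers of $x,y$ are adjacent in $H$ and $\pi(x)\to\pi(y)$. Thus $\pi$ is a homomorphism.

Let $B^*$ arise from $B$ by adding a pendant edge at each vertex and an isolated edge for each element of $C$. Then $F(B)$ is an orientation of an induced subgraph of $X_\tau(B^*)$, so $F(B)\in\oK$. A morphism of $\mathbf B$ acts naturally on the body and identically on $C$. This action commutes with $\pi$, so $F$ is a faithful functor.

Let $g:F(B)\to F(B')$ be a homomorphism. By the claim, $\pi g$ fixes $C$, and hence so does $g$. If $x$ is some $i^-$ or $j^+$, then $x$ and the vertices of $C$ of the same height induce a copy of some $T^\varepsilon-z_c$. The claim therefore gives $\pi g(x)=\pi(x)$. So $g(P_{ij})$ is a directed walk of length $\ell$ from height $0$ to height $\ell$. Body arcs increase the height by one, and no other arc increases it. Consequently $g(P_{ij})$ is a path $P_{i'j'}$, where $i',j'$ have the colours of $i,j$. These paths cover the body, so $g=F(f)$ for a morphism $f:B\to B'$.
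\end{proof}

We turn to the converse statements. Let $\K$ be hereditary, let $\mathcal A$ be $\Pos$ or $\Delta$, and let $\Phi:\mathcal A\to\oK$ be an embedding. Put $V=\Phi([0])$ and $W=\Phi([1])$. We regard an element $p$ of a poset $P$ as a morphism $[0]\to P$, and a pair $e=(p,q)$ with $p\le q$ as a morphism $[1]\to P$. For $v\in V$ and $w\in W$ we obtain vertices of $\Phi(P)$,
\[
v_p=\Phi(p)(v),\qquad w_e=w_{pq}=\Phi(e)(w).
\]
Let $U_0,U_1\subseteq W$ be the images of $V$ under $\Phi(0)$ and $\Phi(1)$. For $u\in U_0$, the vertex $u_{pq}$ depends only on $p$. Since $\Phi$ is faithful, the family $(u_{pq})_{u\in U_0}$ determines $p$. The same holds for $U_1$ and $q$.

The morphism $P\to[0]$ gives a homomorphism $\Phi(P)\to V$, under which the image of $w_e$ does not depend on $e$. As $V$ is an oriented graph, we deduce:
\begin{equation}\label{eq:or}
\text{if $w\to w'$ in $W$ and $w_e\sim w'_f$, then $w_e\to w'_f$.}
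\end{equation}

Two distinct edges of a bigraph are \emph{in a row} if they share their end in $I$, and \emph{in a column} if they share their end in $J$. Suppose we are given sets $\Er,\Ec,\Ef$ of edges of the underlying graph of $W$, with $\Ef\subseteq\Er\cap\Ec$. A \emph{placement} of a bigraph $B$ is an injection of its vertex set into a poset $P\in\mathcal A$ such that $i<j$ for every edge $(i,j)$ and, for all edges $e,f$ of $B$ and all $w,w'\in W$,
\begin{equation}\label{eq:reg}
w_e\sim w'_f\iff
\begin{cases}
w\sim w'&\text{if }e=f,\\
ww'\in\Er&\text{if $e,f$ are in a row},\\
ww'\in\Ec&\text{if $e,f$ are in a column},\\
ww'\in\Ef&\text{if $e,f$ are disjoint}.
\end{cases}
\end{equation}
Call $\Phi$ \emph{regular} if, for some choice of the three sets, every bigraph without $4$-cycles has a placement, and the path with edges $(i,j),(k,j),(k,l)$ has a placement in which $i\not\le l$.

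\begin{lemma}\label{lem:regular}
If $\Phi$ is regular, then $\K$ contains crossings.
\end{lemma}
\begin{proof}
Let $W^\circ$ be the underlying graph of $W$ with the edges of $\Ef$ deleted. Let $\Nr$ and $\Nc$ be the sets of ends of the edges in $\Er\setminus\Ef$ and in $\Ec\setminus\Ef$. We first show that some component of $W^\circ$ meets both $\Nr$ and $\Nc$.

Suppose not, and place the path $(i,j),(k,j),(k,l)$ in a poset $P$ with $i\not\le l$. If $u\in U_0$ and $u\sim w$, then $u_{kj}=u_{kl}\sim w_{kl}$, so $uw\in\Er$. Thus each vertex of $U_0$ is isolated in $W^\circ$ or lies in $\Nr$. Likewise, each vertex of $U_1$ is isolated in $W^\circ$ or lies in $\Nc$. Let $W_0$ be the union of the components of $W^\circ$ that meet $U_0$. By our assumption, every $u\in U_1\cap W_0$ is isolated in $W^\circ$. It therefore lies in $U_0\cap U_1$, and $u_{ij}=u_{kj}=u_{kl}$.

Put $g(w)=w_{ij}$ for $w\in W_0$, and $g(w)=w_{kl}$ otherwise. All edges of $W$ leaving $W_0$ belong to $\Ef$, so $g:W\to\Phi(P)$ is a homomorphism, by \eqref{eq:reg} and \eqref{eq:or}. By fullness there are $p\le q$ with $g(w)=w_{pq}$ for all $w$. But $g(u)=u_{ij}$ on $U_0$ and $g(u)=u_{kl}$ on $U_1$. Hence $p=i$ and $q=l$, a contradiction.

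Now let $w^1,\dots,w^r$, with $r\ge1$, be a shortest path in $W^\circ$ from $\Nr$ to $\Nc$. It is induced in $W^\circ$, meets $\Nr$ only in $w^1$, and meets $\Nc$ only in $w^r$. Choose $w^0$ and $w^{r+1}$, possibly equal, with
\[
w^0w^1\in\Er\setminus\Ef,\qquad w^rw^{r+1}\in\Ec\setminus\Ef.
\]
Let $st$ be an edge of $H$ when $w^sw^t\in\Ef$. Then $\tau=(r,H)$ is a crossing type.

Let $B=(I,J,E)$ have no $4$-cycle. Add a pendant edge $e_x$ at each vertex $x$, and place the resulting bigraph in a poset $P$. Map $X_\tau(B)$ to $\Phi(P)$ by
\[
i\mapsto w^0_{e_i}\quad(i\in I),\qquad e^t\mapsto w^t_e\quad(e\in E),\qquad j\mapsto w^{r+1}_{e_j}\quad(j\in J).
\]
We check that this map is strong. Consider two distinct vertices, in layers $s$ and $t$, with images $w^s_e$ and $w^t_f$. If $st$ is an edge of $H$, the images are adjacent in all four cases of \eqref{eq:reg}. Otherwise $w^sw^t\notin\Ef$, and the cases are as follows.
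\begin{itemize}
\item If $e=f$, then $1\le s,t\le r$, and the images are adjacent exactly when $|s-t|=1$.
\item If $e,f$ are in a row, then $s,t\le r$. The images are adjacent exactly when $w^sw^t\in\Er\setminus\Ef$, that is, when $\{s,t\}=\{0,1\}$.
\item If $e,f$ are in a column, they are likewise adjacent exactly when $\{s,t\}=\{r,r+1\}$.
\item If $e,f$ are disjoint, they are not adjacent.
\end{itemize}
These are precisely the adjacencies of $X_\tau(B)$.

Finally, take for $B$ the $2$-subdivision of $K_{n,n}$. Then $X_\tau(B)$ is isomorphic to $X_{\tau'}(K_{n,n})$ with $\tau'=(3r+2,H')$. Here $H'$ is the pullback of $H$ along the walk that goes from $0$ up to $r+1$, down to $0$, and up to $r+1$. Lemma~\ref{lem:twins}(a) completes the proof.
\end{proof}

\begin{lemma}\label{lem:pos}
If $\mathcal A=\Pos$, then $\K$ contains crossings.
\end{lemma}
\begin{proof}
For a bigraph $B=(I,J,E)$, let $\hat B$ be the poset with lower level $I\cup\{i_*\}$ and upper level $J\cup\{j_*\}$, in which $i<j$ if $(i,j)\in E$, $i=i_*$ or $j=j_*$. A morphism from an induced sub-bigraph of $B$ to a bigraph $B'$ extends to a morphism $\hat B\to\hat B'$: send all other elements to $i_*$ or $j_*$, according to their level. Hence, if such a partial morphism sends edges $e,f$ to $e',f'$, then
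\begin{equation}\label{eq:transfer}
w_e\sim w'_f\text{ in }\Phi(\hat B)\ \Longrightarrow\ w_{e'}\sim w'_{f'}\text{ in }\Phi(\hat B').
\end{equation}
In particular, for given $w,w'$, the adjacency of $w_e$ and $w'_f$ depends only on the bigraph induced on the ends of $e$ and $f$, with $e$ and $f$ marked. Also $w_e\sim w'_e$ if and only if $w\sim w'$, because $e:[1]\to\hat B$ has a left inverse.

Define $\Er$ and $\Ec$ by \eqref{eq:reg}. Define $\Ef$ by \eqref{eq:reg} too, using two disjoint edges joined by no other edge. These definitions are symmetric in $w,w'$. By \eqref{eq:transfer}, the three sets consist of edges of $W$, and $\Ef\subseteq\Er\cap\Ec$.

For bigraphs without $4$-cycles, only one case of \eqref{eq:reg} remains, up to exchanging $e$ and $f$. In it, $e=(i,j)$ and $f=(k,l)$ are disjoint, $(i,l)\in E$ and $(k,j)\notin E$. Here $ww'\in\Ef$ implies $w_e\sim w'_f$, by \eqref{eq:transfer}. If the converse also holds, the inclusions of $B$ in $\hat B$ show that $\Phi$ is regular, and Lemma~\ref{lem:regular} applies.

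Otherwise, fix $w,w'$ for which the converse fails. Let $B$ be the $2$-subdivision of $K_{n,n}$, and add a pendant edge $e_x$ at each vertex $x$. Send $i\in I$ to $w_{e_i}$ and $l\in J$ to $w'_{e_l}$. If $(i,l)\in E$, then $e_i,e_l$ are in the case just described, and the images are adjacent. All other pairs of distinct pendant edges are joined by no edge, and none of $ww$, $ww'$, $w'w'$ lies in $\Ef$. So the map is strong on $B$. By Lemma~\ref{lem:twins}(a), $\K$ contains the crossings with $r=2$ and edgeless $H$.
\end{proof}

\begin{lemma}\label{lem:delta}
If $\mathcal A=\Delta$, then $\K$ contains crossings or contains rings.
\end{lemma}
\begin{proof}
A partial order preserving map between nonempty finite chains extends to a total one. So, for given $w,w'$, whether $w_e\sim w'_f$ depends only on the order type of the four ends of $e,f$, and adjacency persists when an order preserving map is applied to these ends.

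Fix $n\ge2$, and let $P$ be the chain $\alpha_1<\alpha_2<0<\dots<n<\beta_1<\beta_2$. A \emph{strand} with \emph{parameter} $c$ is a sequence $x=(x_i)_{i\in[n]}$ in $\Phi(P)$ of the form
\[
x_i=w_{ci}\quad(c\in\{\alpha_1,\alpha_2\})\qquad\text{or}\qquad x_i=w_{ic}\quad(c\in\{\beta_1,\beta_2\}),
\]
where $w\in W$. For strands $x,y$, the relation $\{(i,j):x_i\sim y_j\}$ is empty, total, or one of $=$, $\le$, $\ge$. It is empty if $x=y$. Let $\Gamma$ be the digraph on the strands with an arc $x\to y$ when this relation is $=$ or $\le$, and call the arc \emph{strict} in the second case. Whether there is a strict arc does not depend on $n$. Call a strand $x$ \emph{moving} if $x_0\ne x_1$. Both ends of every arc are moving.

\smallskip
\emph{Claim. All moving strands lie in one strong component of $\Gamma$.}

By faithfulness, some $v\in V$ satisfies $v_0\ne v_1$. The vertices $v_p$, $p\in P$, are then distinct, since any two elements of $P$ can be mapped onto $\{0,1\}$ by an endomorphism. The sequence $(v_i)_{i\in[n]}$ is a moving strand with each of the four parameters.

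Let $Y$ be the set of strands reachable from a given moving strand, including that strand. Fix a parameter $c$. We treat $c\in\{\beta_1,\beta_2\}$, the other case being symmetric. Put $g(w)=w_{1c}$ if the strand $(w_{ic})_i$ lies in $Y$, and $g(w)=w_{0c}$ otherwise. If $w\sim w'$, the relation between their strands is nonempty. If moreover only the strand of $w$ lies in $Y$, this relation is $\ge$ or total, so $w_{1c}\sim w'_{0c}$. By \eqref{eq:or}, $g$ is a homomorphism. Thus $g(w)=w_{pq}$ for some $p\le q$ and all $w$. Evaluation on $U_1$ gives $q=c$, and evaluation at the copy of $v$ in $U_0$ gives $p\in\{0,1\}$. Therefore $Y$ contains all or none of the moving strands with parameter $c$. As the four parameters share a moving strand, $Y$ contains all moving strands. This proves the claim.

\smallskip
\emph{Case 1: $\Gamma$ has a strict arc.} By the claim, some directed cycle contains a strict arc. Let $x^0,\dots,x^{k-1}$ be a shortest such cycle. The reverse of a strict arc is not an arc, so $k\ge3$. A strict chord would close a shorter cycle with a strict arc. A non-strict chord is present in both directions, and one of the two shorter cycles it closes would contain a strict arc. So the relation between non-consecutive strands of the cycle is empty or total. Hence $(t,i)\mapsto x^t_i$ is a strong map from $R_\rho(n)$, for a ring type $\rho$ with $k\le4|W|$. One such type occurs for infinitely many $n$, and $\K$ contains rings by Lemma~\ref{lem:twins}(b).

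\smallskip
\emph{Case 2: $\Gamma$ has no strict arc.} Then $x_0\sim y_1\iff x_1\sim y_0$ for all strands $x,y$. Let $e,f$ be strictly increasing pairs in a chain, and let $a\in e\setminus f$ and $b\in f\setminus e$ be consecutive in $e\cup f$. This order type is realized in $P$ with $\{a,b\}=\{0,1\}$ and the other ends among the parameters. So exchanging the order of $a$ and $b$ does not affect whether $w_e\sim w'_f$.

Such exchanges connect the six order types of two disjoint pairs. They also connect the two order types with a common lower end, and the two with a common upper end. Thus \eqref{eq:reg} defines sets $\Ef,\Er,\Ec$, symmetrically in $w,w'$. The first line of \eqref{eq:reg} holds because $e$ has a left inverse, and the required inclusions follow by identifying ends. Now any linear order on the vertices of a bigraph in which all edges are increasing is a placement. For the path $(i,j),(k,j),(k,l)$, take $k<l<i<j$. So $\Phi$ is regular, and Lemma~\ref{lem:regular} applies.
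\end{proof}

\section{Extensions}\label{sec:ext}

Fix a finite relational signature $\sigma$. A \emph{local construction} $\Psi$ has two disjoint finite sets $V,W$ of letters. It associates to a digraph $D$ the symbols $v_x$ and $w_e$, where $v\in V$, $w\in W$, $x$ is a vertex and $e$ is an arc. For each relation of $\sigma\cup\{\equiv\}$, where $\equiv$ is binary, and each tuple of letters of the right length, $\Psi$ specifies a positive quantifier-free formula in the language of digraphs (equality, true and false are allowed). Evaluated on the vertices occurring in the subscripts, this formula says whether the relation holds. We require $\equiv$ to be a congruence for every $D$, and $\Psi(D)$ is the quotient. The requirement involves boundedly many vertices, so it is decidable. Since the formulas are positive, $\Psi$ is a functor.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $A_0$ be a single loopless vertex, and $A_1$ a single arc on two vertices. We first observe that a local construction $\Psi$ is an embedding if and only if
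\begin{equation}\label{eq:test}
\operatorname{Hom}(A,D)\to\operatorname{Hom}(\Psi A,\Psi D)\text{ is bijective for $A\in\{A_0,A_1\}$ and all $D$.}
\end{equation}
Indeed, assume \eqref{eq:test} and let $h:\Psi D\to\Psi D'$. The equations $h\Psi(x)=\Psi(f(x))$ define a unique map $f$ on vertices. For an arc $e=(x,y)$ we have $h\Psi(e)=\Psi(e')$ for an arc $e'$, whose ends must be $f(x)$ and $f(y)$. So $f$ is a homomorphism. The images of the maps $\Psi(x)$ and $\Psi(e)$ cover $\Psi D$, so $h=\Psi(f)$.

An induced subdigraph of $D$ gives an induced substructure of $\Psi D$, and each symbol involves at most two vertices. So \eqref{eq:test} need only be checked for $|D|\le 2|\Psi A|+4$. This proves decidability.

It remains to start from an embedding $\Phi$ of $\Dig$ in a hereditary class $\mathcal C$, and to find a local one. Let $\hat D$ be $D$ with a new vertex $*$, which has a loop and arcs to and from all vertices. Put $V=\Phi(A_0)$ and $W=\Phi(A_1)$. Let $\Psi D\in\mathcal C$ be the substructure of $\Phi(\hat D)$ induced by the elements $v_x=\Phi(x)(v)$ and $w_e=\Phi(e)(w)$, where $x$ and $e$ belong to $D$.

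A homomorphism from an induced subdigraph of $D$ to $D'$ extends to a homomorphism $\hat D\to\hat D'$, by sending all other vertices to $*$. So a relation or an equality among symbols with given letters depends only on the arcs and equalities among their subscripts, and it depends on them monotonically. It is therefore defined by a positive quantifier-free formula, and $\Psi$ is a local construction.

We verify \eqref{eq:test}. The inclusion $A\to\hat A$ induces a surjective homomorphism $q:\Phi A\to\Psi A$. Given $h:\Psi A\to\Psi D$, there is a unique $y:A\to\hat D$ with $hq=\Phi(y)$. Let $D''$ be obtained by adding a second such dominating vertex to $\hat D$. Let $\iota,\iota':\hat D\to D''$ fix $D$ and send $*$ to the two different new vertices. The maps $\Phi(\iota)$ and $\Phi(\iota')$ agree on $\Psi D$, so $\iota y=\iota'y$ by faithfulness. Hence $y$ avoids $*$, and it is the unique morphism $A\to D$ with $h=\Psi(y)$.
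\end{proof}

For Theorem~\ref{thm:borel} we use two classical results. First, the finite structures of any finite relational signature embed in the category of finite graphs (Hedrl\'\i n and Pultr; see \cite{PT} and \cite[Chapter~4]{HN}). Second, among the trees of finite sequences of positive integers, those with an infinite branch form a complete analytic set \cite[Section~27.A]{Ke}. By passing to partial sums, we may restrict to trees of strictly increasing sequences.

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Each property asserts the existence of a functor between countable categories subject to Borel conditions, so it is analytic. The second property implies the third. The first implies the second: given an embedding $\Phi:\Dig\to\K$, orient the image of the terminal digraph (a loop) arbitrarily, and pull this orientation back to every $\Phi(D)$. All maps $\Phi(f)$ then preserve the orientations.

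It thus suffices to assign continuously to each tree $\mathcal T$ a class $\K_{\mathcal T}$ with two properties. If $\mathcal T$ has an infinite branch, then $\K_{\mathcal T}$ is universal. If $\oK_{\mathcal T}$ represents $\Delta$, then $\mathcal T$ has an infinite branch.

Let $D$ be a digraph with $n$ vertices, and let $s=(s_1<\dots<s_n)$. The structure $M_s(D)$ consists of an element $\infty$ and the pairs $(A,t)$, where $A$ is a nonempty set of vertices of $D$ and $0\le t<s_{|A|}$. We identify $A$ with $(A,0)$. There are four relations:
\begin{itemize}
\item the set of singletons;
\item the arc relation of $D$, on the singletons;
\item the set of triples $(A,A',A\cup A')$;
\item the graph of the map $\nu$ that sends $(A,t)$ to $(A,t+1)$ if this pair exists, and sends all other elements to $\infty$.
\end{itemize}

A homomorphism $M_s(D)\to M_{s'}(D')$ restricts on the singletons to a homomorphism $f:D\to D'$. It is then necessarily given by
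\[
(A,t)\mapsto\nu^t(f(A)),\qquad\infty\mapsto\infty.
\]
We draw two conclusions.
\begin{enumerate}
\item[(i)] If $s$ and $s'$ are initial segments of one increasing sequence, this formula defines a homomorphism for every $f$, because $s'_{|f(A)|}\le s_{|A|}$. So, for an infinite increasing sequence $a$, the assignment $D\mapsto M_{(a_1,\dots,a_{|D|})}(D)$ is an embedding of $\Dig$.
\item[(ii)] An injective homomorphism preserves $|A|$ and the number of $\nu$-steps from $A$ to $\infty$. So it exists only if $s$ is an initial segment of $s'$.
\end{enumerate}

Fix an embedding $\Theta$ of the finite structures of this signature in finite graphs. Let $\K_{\mathcal T}$ consist of the graphs isomorphic to some $\Theta(M_s(D))$ with $s\in\mathcal T$. By (ii), such a graph determines $s$, so $\K_{\mathcal T}$ depends continuously on $\mathcal T$. By (i), $\K_{\mathcal T}$ is universal if $\mathcal T$ has an infinite branch.

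Now let $\Phi$ embed $\Delta$ in $\oK_{\mathcal T}$, and let $\Phi([n])$ be an orientation of $\Theta(M_{s^n}(D_n))$. As $[n]$ is a retract of $[n+1]$, the same holds for the underlying graphs of their images. Since $\Theta$ is an embedding, $M_{s^n}(D_n)$ is a retract of $M_{s^{n+1}}(D_{n+1})$. By (ii), $s^n$ is an initial segment of $s^{n+1}$. The oriented graphs $\Phi([n])$ are pairwise non-isomorphic, while each $s$ accounts for only finitely many isomorphism types. So the union of the sequences $s^n$ is an infinite branch of $\mathcal T$.
\end{proof}

\section{Comments}\label{sec:comments}

\newdot
A class containing crossings or rings has, as subgraphs, all complete bipartite graphs subdivided a fixed number of times (possibly zero). It is therefore somewhere dense. Conversely, a monotone somewhere dense class contains crossings with edgeless $H$. Thus Theorems~\ref{thm:main} and~\ref{thm:delta} give the theorem of \cite{NO}. For an arbitrary class they give necessary conditions, since they apply to its hereditary closure.

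\newdot
For hereditary classes, $\Delta$ no longer tests universality. The layers $L_0,L_1$ of crossings contain arbitrarily many disjoint, mutually non-adjacent induced claws $K_{1,3}$. In a ring with $k$ layers, every claw has an edge between two layers that induce a half graph or a complete bipartite graph. Neither of these has an induced matching with two edges, so there are at most $\binom k2$ such claws. Hence the induced subgraphs of the rings of one type form a class whose orientations represent $\Delta$ but are not universal.

\newdot
The criteria are easy to apply. Large crossings and rings contain induced claws, and induced cycles of length at least four. So the orientations of claw-free graphs, or of chordal graphs, do not even represent $\Delta$, although both classes are somewhere dense.

The orientations of the graphs with no induced path $P_t$ on $t$ vertices are universal if and only if $t\ge6$. Indeed, every large crossing contains an induced $P_5$. It runs through the layers $1,0,2,0,1$ if $L_0$ is joined to $L_2$, and through the layers $2,1,0,1,2$ otherwise. On the other hand, let $r=1$ and let $L_0$ be joined to $L_2$. An induced path avoiding $L_0$ or $L_2$ lies in a star. Any other induced path has at most three vertices in $L_0\cup L_2$, and only its ends can lie in $L_1$. So these crossings are $P_6$-free.

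The following table collects the examples.

\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
$\K$&somewhere dense&$\oK$ represents $\Delta$&$\oK$ universal\\
\hline
claw-free, or chordal&yes&no&no\\
induced subgraphs of the $R_\rho(n)$&yes&yes&no\\
$P_6$-free&yes&yes&yes\\
\hline
\end{tabular}
\end{center}

\newdot
The usual counterpart of nowhere density for hereditary classes is monadic dependence. By \cite{DMT}, its obstructions are the flipped star, clique and half-graph crossings, and the comparability grids. So Theorem~\ref{thm:main} implies that $\K$ is not monadically dependent if $\oK$ is universal. The converse fails, because clique crossings are claw-free. Universality requires star crossings whose flips only add edges, and only between distinct non-consecutive layers.

\newdot
Theorem~\ref{thm:main} holds for infinite graphs as well. Fix an infinite cardinal $\kappa$ and read ``finite'' as ``of size less than $\kappa$'', or impose no bound on sizes. Condition (3) then asks for one type $\tau$ such that $X_\tau(K_{\mu,\mu})\in\K$ for every permitted cardinal $\mu$. The proof is unchanged: the constructions respect the size bound, and Lemmas~\ref{lem:twins}(a), \ref{lem:cross}, \ref{lem:regular} and~\ref{lem:pos} never use the finiteness of $B$ or $W$. For graphs, this extends the characterization of \cite{El} from monotone to hereditary classes. We have not determined an explicit list for the orientations of relations of higher arity considered there.

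\begin{thebibliography}{99}
\bibitem{AA} H.~Adler and I.~Adler, \emph{Interpreting nowhere dense graph classes as a classical notion of model theory}, European J. Combin. \textbf{36} (2014).
\bibitem{CN} P.~J. Cameron and J.~Ne\v set\v ril, \emph{Homomorphism-homogeneous relational structures}, Combin. Probab. Comput. \textbf{15} (2006).
\bibitem{DMT} J.~Dreier, N.~M\"ahlmann and S.~Toru\'nczyk, \emph{Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes}, STOC 2024, arXiv:2403.15201.
\bibitem{El} I.~Eleftheriadis, \emph{Algebraically universal categories of relational structures}, arXiv:2303.13274.
\bibitem{El2} I.~Eleftheriadis, \emph{Universal slices of the category of graphs}, arXiv:2310.03207.
\bibitem{ER} P.~Erd\H os and A.~R\'enyi, \emph{Asymmetric graphs}, Acta Math. Acad. Sci. Hungar. \textbf{14} (1963).
\bibitem{HN} P.~Hell and J.~Ne\v set\v ril, \emph{Graphs and Homomorphisms}, Oxford University Press, 2004.
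\bibitem{Ke} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{KP} K.~Knauer and G.~Puig i Surroca, \emph{On endomorphism universality of sparse graph classes}, arXiv:2209.15453.
\bibitem{NO} J.~Ne\v set\v ril and P.~Ossona de Mendez, \emph{Towards a characterization of universal categories}, J. Pure Appl. Algebra \textbf{221} (2017).
\bibitem{PT} A.~Pultr and V.~Trnkov\'a, \emph{Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories}, North-Holland, 1980.
\end{thebibliography}

\end{document}
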